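# Routing by shared categories with nearly optimal membership dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A person can move a message toward a stranger by handing it to an acquaintance who has more in common with that stranger. Eppstein, Goodrich, Löffler, Strash and Trott formalized this rule and asked how many categories each vertex must belong to for it to succeed. For a graph with $n$ vertices and diameter $D$, they proved that $D$ categories are necessary and that $O((D+\log n)^2)$ suffice. Bringmann, Mehlhorn and Neumann improved the upper bound to $O(D\log(2n/D))$. Both upper bounds are of order $\log^2 n$ when the diameter is logarithmic, which is the case that motivates the model.

We prove the upper bounds $O(D+\log^2 n)$ and $(D+\log n)(\log n)^{o(1)}$. The first is optimal up to a constant factor for every graph with $D\ge\log^2 n$. The second is optimal in the worst case, for every diameter $D\ge2$, up to the factor $(\log n)^{o(1)}$. In particular, $(\log n)^{1+o(1)}$ categories per vertex suffice in every graph of logarithmic diameter. Our categories need not induce connected subgraphs, and no construction with connected categories can reach this bound.

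## 1 Introduction

Social networks contain short paths, and their members can find those paths with very little information. Since Milgram's letter-forwarding experiment [5], many models have been proposed to explain the second fact. Kleinberg [4] places people on a grid and lets them forward a message according to grid distance. Watts, Dodds and Newman [6] replace the grid by hierarchies of social groups. In both models the geometry comes first and the network is generated from it.

Eppstein et al. [2] take the network as given. Each person belongs to some *categories*, such as a profession or a town, and forwards the message to a neighbor who shares more categories with the recipient. The largest number of categories containing one person is the *membership dimension*. It measures how much a participant has to remember. They show that successful routing requires membership dimension at least the diameter $D$, and that $O((D+\log n)^2)$ is always achievable. They leave open whether the square is needed.

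The closest subsequent work is by Bringmann, Mehlhorn and Neumann [1]. They consider categories that induce connected subgraphs, improve the upper bound to $O(D\log(2n/D))$, and prove lower bounds for such categories. For a small world, where $D=\Theta(\log n)$, the answer to the original question still lay between $\log n$ and $\log^2 n$.

**Our work.** We determine the worst-case membership dimension in the model of [2] up to a factor $(\log n)^{o(1)}$. It is governed by the sum $D+\log n$. Once $D\ge \log^2 n$, the optimal membership dimension of *every* graph is $\Theta(D)$.

The constructions of [1, 2] route along a spanning tree and use connected categories. A message then never leaves a category that it shares with its recipient. This makes correctness easy to prove, but it forces vertices near a branching point to carry the categories needed at all depths below them.

We confine most categories to short ranges of depths. A message now loses shared categories when it leaves such a range, and the loss must be repaid in the same step. We arrange that the loss is large only if two branches of the tree have similar labels. We then repay it with categories that are gained precisely when those labels are similar. One set of such categories can pay for many later ones, and iterating this gives the nearly linear bound.

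**Remarks and discussion.** The definition in [2] allows arbitrary sets of vertices as categories and treats connectivity as an optional extra property. We need this freedom: with connected categories, some trees of logarithmic diameter require membership dimension $\Omega(\log^2 n/\log\log n)$. Lower bounds for connected categories are due to [1], and Section 5 includes a short argument only to make the comparison self-contained.

From [2] we take the reduction to a breadth-first search tree and the use of subtrees as categories. The other standard ingredients are the Gilbert–Varshamov bound [3] and the sparsity of small sets in a random hypergraph.

## 2 Model for category-based routing

Let $G=(V,E)$ be a connected graph with $n\ge2$ vertices and diameter $D$. Logarithms are in base two, $L=\lceil\log n\rceil$, and $[m]=\{1,\dots,m\}$.

**Definition 2.1 ([2]).** A *category system* is a family $\mathcal S$ of distinct subsets of $V$. The *overlap* $\operatorname{ov}(u,t)$ is the number of categories containing both $u$ and $t$. The system *supports greedy routing* if, for all $u\ne t$, some neighbor $v$ of $u$ has
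$$\operatorname{ov}(v,t)>\operatorname{ov}(u,t).$$
Its *membership dimension* is the largest number of categories containing one vertex. We write $\operatorname{md}(G)$ for the least membership dimension of a system that supports greedy routing.

The rule is stated in [2] in terms of the number of categories of $t$ that do not contain $u$, which is equivalent. A message that keeps increasing its overlap with $t$ reaches $t$ in at most $\operatorname{ov}(t,t)$ steps. This gives the bound $\operatorname{md}(G)\ge D$ of [2].

**Problem statement and main results.** We want to bound $\operatorname{md}(G)$ in terms of $n$ and $D$.

**Theorem 2.2.** *There is an absolute constant $C$ such that every connected graph $G$ satisfies both*

1. $\operatorname{md}(G)\le C\,(D+\log^2 n)$, *and*
2. $\operatorname{md}(G)\le (D+\log n)\,2^{C\sqrt{\log h\,\log\log h}}$, *where $h=\max\{D,4\}$.*

**Corollary 2.3.** *Every connected graph with $D\ge\log^2 n$ has $\operatorname{md}(G)=\Theta(D)$. For all $2\le D<n$, the maximum of $\operatorname{md}(G)$ over graphs with $n$ vertices and diameter $D$ lies between $\Omega(D+\log n)$ and $(D+\log n)(\log n)^{o(1)}$.*

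**Routing along a tree.** Fix a rooted breadth-first search tree $T$ of $G$. Its height is at most $D$. Write $\operatorname{dep}(x)$ for the depth of $x$ and $T_x$ for the set of descendants of $x$, including $x$. A function defined on the vertices of depth $p$ is always extended to deeper vertices by evaluating it at their ancestor of depth $p$.

Let $x\neq t$, and consider the first step of the tree path from $x$ to $t$. It is an *up-step* to the parent of $x$ if $t\notin T_x$, and a *down-step* to a child otherwise. A set containing $t$ is *gained* in this step if it contains the new vertex but not $x$. It is *lost* if it contains $x$ but not the new vertex.

We temporarily allow repeated sets and count them with multiplicity. Such a multifamily *guides $T$* if every step, toward every target, gains more sets than it loses. If its sets are distinct, it supports greedy routing in $G$. The following lemma removes repetitions and is proved in Appendix A.

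**Lemma 2.4.** *Suppose that $\mathcal A\cup\mathcal B$ guides $T$ and that each vertex lies in at most $k$ of its members. Suppose also that*

- *$\mathcal A$ can be ordered so that each member intersects at most $k$ earlier members, and*
- *each vertex lies in at most $\sqrt n$ members of $\mathcal B$.*

*Then $\operatorname{md}(G)=O(k)$.*

## 3 Constructing the categories

We first describe the building blocks. Section 3.2 uses them on a single scale, which suffices for large diameter. Section 3.3 uses them on many scales.

### 3.1 Subtrees and switches

Both constructions contain two copies of $T_y$ for each non-root vertex $y$. These *subtree sets* are never lost, and every down-step gains two of them. Each vertex lies in at most $2D$ of them.

For up-steps we use codes. A Hamming ball of radius $\mu$ in $\{0,1\}^{5\mu}$ has at most $2^{5\mu H(1/5)}<2^{4\mu}$ points, where $H$ is the binary entropy. Greedy selection [3] therefore encodes any set of at most $2^\mu$ values by strings of length $5\mu$ with pairwise distance at least $\mu$.

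**Definition 3.1 (Switch).** Let $0\le p<j\le q$ and $\mu\ge1$ be integers. Let $\kappa$ be a function on the vertices of depth $p$, called the *key*. Let $\varphi$ be a function on the vertices of depth $j$, called the *value*, that takes at most $2^\mu$ values. Encode the values as above.

The *$(p,j,q)$-switch of strength $\mu$* has one set for each key $y$, position $\ell\in[5\mu]$ and bit $b$. This set consists of the vertices $x$ such that

- $p\le\operatorname{dep}(x)\le q$ and $\kappa(x)=y$, and
- either $\operatorname{dep}(x)<j$, or bit $\ell$ of the codeword of $\varphi(x)$ equals $b$.

We say that the switch *opens* at depth $p$.

**Lemma 3.2.** *A switch has the following properties, where $t$ denotes the target.*

1. *Each vertex lies in at most $10\mu$ of its sets, and in none unless its depth is in $[p,q]$.*
2. *A down-step loses none of its sets.*
3. *An up-step from $x$ loses none of its sets unless $\operatorname{dep}(x)=p$, $\operatorname{dep}(t)\in[p,q]$ and $\kappa(x)=\kappa(t)$.*
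4. *Suppose that $\operatorname{dep}(x)=j$, $\operatorname{dep}(t)\in[p,q]$ and $\kappa(x)=\kappa(t)$. If $\operatorname{dep}(t)<j$ or $\varphi(t)\ne\varphi(x)$, then the up-step from $x$ gains at least $\mu$ of its sets.*

*Proof.* Property 1 is immediate. If a set of the switch contains a vertex of depth greater than $p$, it also contains its parent. This gives properties 2 and 3.

For property 4, the parent of $x$ lies in all $10\mu$ sets with key $\kappa(x)$. If $\operatorname{dep}(t)<j$, so does $t$, whereas $x$ lies in only $5\mu$ of them. Otherwise, each position where the codewords of $\varphi(t)$ and $\varphi(x)$ differ gives a gained set. ∎

### 3.2 Large diameter

Divide the depths $0,1,2,\dots$ into *blocks* of $L$ consecutive integers. Write $\operatorname{top}(j)$ and $\operatorname{end}(j)$ for the first and last depth in the block of $j$. Call $j$ *inner* if $j\ne\operatorname{top}(j)$.

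Inside a block we distinguish branches by the first differing bit of their labels. Using independent labels at different depths keeps the total length of the common prefixes small.

**Lemma 3.3.** *For each inner depth $j$, one can assign binary strings $s_j(v)$ to the vertices $v$ of depth $\operatorname{top}(j)$ with the following property. Let $v\ne v'$ lie at the first depth of a block, and let $X_j$ be the first position where $s_j(v)$ and $s_j(v')$ differ. Then $\sum_jX_j\le9L$, where the sum is over the inner depths of that block.*

*Proof.* Choose independent infinite random strings. For a fixed pair, the $X_j$ are independent and $\mathbb E(3/2)^{X_j}=\sum_{i\ge1}(3/4)^i=3$. By Markov's inequality,
$$\Pr\Big[\sum_jX_j>9L\Big]\le3^L(2/3)^{9L}<4^{-L}\le n^{-2}.$$
A union bound over the pairs finishes the proof. ∎

**Theorem 3.4 (Large diameter).** *There is a multifamily $\mathcal A\cup\mathcal B$ that guides $T$, in which each vertex lies in at most $923D$ members of $\mathcal A$ and at most $100L^2$ members of $\mathcal B$. Moreover, $\mathcal A$ can be ordered so that each member intersects at most $923D$ earlier members.*

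*Proof.* The family $\mathcal A$ consists of the subtree sets together with the following.

- **(a)** For each $j\in[D]$, the set $Z_j=\{x:\operatorname{dep}(x)\notin[j,\operatorname{end}(j)]\}$.
- **(b)** For each $p\in[D]$ that starts a block, a $(0,p,D)$-switch of strength $92L$. Its key is constant, and its value is the ancestor of depth $p$.

The family $\mathcal B$ contains the following $(\operatorname{top}(j),j,\operatorname{end}(j))$-switches for each inner $j\le D$.

- **(c)** One switch of strength $L$. Its key is the ancestor of depth $\operatorname{top}(j)$, and its value is the ancestor of depth $j$.
- **(d)** For each $i\in[9L]$, a switch of strength $1$. Its key is the first $i-1$ bits of $s_j$, and its value is bit $i$.

We check the three kinds of steps.

*A down-step into depth $j$.* It gains two subtree sets and can lose only $Z_j$.

*An up-step from $x$ at an inner depth $j$.* Nothing is lost, so one gain suffices. If $\operatorname{dep}(t)\notin[j,\operatorname{end}(j)]$, then $Z_j$ is gained. Otherwise, $t$ has an ancestor of depth $j$, and this ancestor differs from $x$.

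If $x$ and $t$ have the same ancestor at depth $\operatorname{top}(j)$, switch (c) gives a gain. If those ancestors differ, the switch (d) with $i=X_j$ gives a gain.

*An up-step from $x$ at the first depth $p$ of a block.* At most $L$ sets of type (a) are lost, all from the preceding block. Other losses are possible only if $t$ lies in the block of $p$.

In that case, the ancestor $x'$ of $t$ at depth $p$ differs from $x$. Hence the switches (c) lose nothing. The keys of $x$ and $x'$ agree in exactly $\sum_jX_j\le9L$ of the switches (d) that open at $p$, so these lose at most $90L$ sets.

The total loss is at most $91L$. The switch (b) for $p$ gains at least $92L$ sets by Lemma 3.2(4). Thus the family guides $T$.

There are at most $D+(D/L)\cdot920L=921D$ sets of types (a) and (b). List them first, followed by the subtree sets in order of the depth of their roots. This proves both claims about $\mathcal A$. A vertex lies in at most $10L^2$ sets of type (c) and at most $90L^2$ sets of type (d). ∎

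### 3.3 Small diameter

The term $L^2$ above arises because each vertex carries about $L$ sets for every depth of its block. Shorter blocks would reduce this term but require more switches of type (b). We avoid the trade-off by nesting blocks on many scales.

**Parameters.** Put $h=\max\{D,4\}$ and
$$\tau=2^{\lceil\sqrt{\log h\,\log\log h}\,\rceil},\qquad r=\Big\lceil\frac{\log h}{\log\tau}\Big\rceil,\qquad d=\log\tau+12,\qquad M=4h+16L.$$
Then $\tau^{r-1}<h\le\tau^r$. Let $K_i=\tau^{r-i}$, so that $K_i\le M/4$ for $i\ge1$.

**The schedule.** Number the nodes of the complete $\tau$-ary tree of height $r$ in preorder, starting from $0$, and keep the nodes $0,\dots,h$. We call this tree the *schedule* and identify its nodes with the depths of $T$.

For a node $j$, let $\operatorname{lev}(j)$ be its level and $\pi(j)$ its parent. Its descendants, including itself, form an interval $I_j=[j,\operatorname{end}(j)]$. This replaces the meaning of $\operatorname{end}$ from Section 3.2. For $j\ge1$ put $\delta_j=j-\pi(j)$. Then
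$$\delta_j\le|I_{\pi(j)}|\le2\tau K_{\operatorname{lev}(j)}.\tag{1}$$

The first lemma takes care of targets whose depth is outside the current interval. Let $\mathcal U$ contain $\delta_j$ copies of $\{x:\operatorname{dep}(x)\notin I_j\}$ for each $j\in[h]$.

**Lemma 3.5.** *Count only members of $\mathcal U$.*

1. *An up-step from depth $j$ has net gain at least $1$ if $\operatorname{dep}(t)\notin I_j$, and net loss less than $\delta_j$ otherwise.*
2. *A down-step has net loss at most $1$.*

*Moreover, $|\mathcal U|\le\tau(r+1)(h+1)$.*

*Proof.* Let $s=\operatorname{dep}(t)$, and let $m(j)$ be the lowest common ancestor of $j$ and $s$ in the schedule. The weights $\delta$ telescope along the path from $j$ to $m(j)$. Therefore a vertex of depth $j$ has overlap $c_s-(j-m(j))$ with $t$, where $c_s$ depends only on $s$.

If $s\in I_j$, then $m(j)=j$ and $m(j-1)=\pi(j)$. The overlap at depth $j$ exceeds that at depth $j-1$ by $\delta_j-1\ge0$.

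If $s\notin I_j$, then $I_{m(j)}$ contains $j-1$, so $m(j-1)\ge m(j)$. The overlap at depth $j-1$ exceeds that at depth $j$ by at least $1$. If in addition $s>j$, every interval containing $j-1$ and $s$ also contains $j$, and the difference is exactly $1$. This proves both statements about steps.

Finally, each depth lies in at most $r+1$ intervals, so $\sum_j\delta_j\le\tau\sum_p|I_p|\le\tau(r+1)(h+1)$. ∎

We next choose the labels. For a tuple $F\in[M]^d$, write $F\subseteq A$ if all its entries lie in $A$.

**Lemma 3.6.** *The following objects exist.*

1. *Words $c(v)\in[16]^M$, for $v\in V$, any two of which agree in at most $M/4$ coordinates.*
2. *Tuples $F(s,a)\in[M]^d$, for $s\in[\tau]$ and $a\in[M]$, such that every nonempty $A\subseteq[M]$ with $|A|\le M/2$ satisfies*
$$|\{(s,a):F(s,a)\subseteq A\}|\le|A|/2.\tag{2}$$

*Proof.* Choose everything independently and uniformly. Two words agree in at least $M/4$ coordinates with probability at most $(e/4)^{M/4}\le(e/4)^{4L}<n^{-2}$. A union bound gives part 1.

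For part 2, fix $A$ of size $x$, and put $\alpha=x/M\le1/2$ and $y=\lfloor x/2\rfloor+1$. The probability that (2) fails is at most
$$\Big(\frac{e\tau M\alpha^d}{y}\Big)^y\le(2e\tau\alpha^{d-1})^{x/2},$$
where we used $2e\tau\alpha^{d-1}<1$. There are at most $(e/\alpha)^x$ sets of size $x$. Their total failure probability is at most
$$(2e^3\tau\alpha^{d-3})^{x/2}\le(e^3/256)^{x/2}\le3^{-x}.$$
The sum over $x\ge1$ is less than $1$. ∎

**Labels.** For each $j\in[h]$ we define a word $w_j(v)$ of length $M$ on the vertices $v$ of depth $\pi(j)$. If $\operatorname{lev}(j)=1$, every coordinate is a blank symbol $*$. Otherwise, suppose that $j$ is the $s$-th child of $p$, and set
$$w_j(v)[a]=\begin{cases}*,&a\le K_{\operatorname{lev}(j)},\\[2pt]\big(c(v)[a],\ w_p(v)[F(s,a)]\big),&a>K_{\operatorname{lev}(j)}.\end{cases}$$
Here $w_p(v)[F(s,a)]$ is the tuple of symbols at the $d$ indicated coordinates.

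Symbols at level $i$ can be written with $b_i$ bits, where $b_1=0$ and $b_{i+1}=db_i+5$. Since $b_i<d^{i-1}$, a $d$-tuple of symbols from any one level takes at most $2^{d^r}$ values.

Let $A_j(x,t)$ be the set of coordinates where $w_j(x)$ and $w_j(t)$ agree. The next lemma is the main point of the construction. The agreements of *all* children of a node together are bounded by a constant times the agreements of that node, independently of $\tau$.

**Lemma 3.7.** *Let $j\in[h]$ and $i=\operatorname{lev}(j)$. Suppose that $x$ and $t$ have depth at least $j$ and have different ancestors at depth $\pi(j)$. Then $A=A_j(x,t)$ satisfies*
$$K_i\le|A|\le M/2\qquad\text{and}\qquad\sum_{j':\,\pi(j')=j}|A_{j'}(x,t)|\le\tfrac32|A|.$$

*Proof.* Since the ancestors differ, $\pi(j)\neq0$. The first $K_i$ coordinates always agree. At most $M/4$ others agree, by Lemma 3.6(1). This gives the first assertion.

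Let $j'$ be the $s$-th child of $j$. If $a\in A_{j'}(x,t)$ and $a>K_{i+1}$, then $F(s,a)\subseteq A$. By (2), the sum is at most
$$\tau K_{i+1}+|A|/2=K_i+|A|/2\le\tfrac32|A|.\qquad∎$$

**Theorem 3.8 (Small diameter).** *There is a multifamily that guides $T$ in which each vertex lies in at most*
$$O\big(r\tau^3(32d)^rM\big)=(D+\log n)\,2^{O(\sqrt{\log h\,\log\log h})}$$
*members.*

*Proof.* Define strengths
$$\mu_i=3\tau d^r\,32^{\,r+1-i}\quad(1\le i\le r+1),\qquad\Lambda=6\tau M\mu_1.$$
Take the subtree sets, the family $\mathcal U$, and the following $(\pi(j),j,\operatorname{end}(j))$-switches for each $j\in[h]$.

- One *guard switch* of strength $\Lambda$. Its key is the ancestor of depth $\pi(j)$, and its value is the ancestor of depth $j$.
- For each $a\in[M]$, a *word switch* of strength $\mu_{\operatorname{lev}(j)}$. Its key is $w_j[a]$, and its value is $w_j[F(1,a)]$.

These switches are well defined because $\Lambda\ge L$ and $\mu_i\ge d^r$.

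A down-step gains two subtree sets, loses nothing from the switches, and has net loss at most $1$ from $\mathcal U$.

Now consider an up-step from $x$ at depth $j$, and put $i=\operatorname{lev}(j)$. The only switches that open at depth $j$ are those of the children of $j$. All their sets consist of vertices with depths in $I_j$. If $\operatorname{dep}(t)\notin I_j$, no set of any switch is lost, and Lemma 3.5 gives a positive net gain.

Assume therefore that $\operatorname{dep}(t)\in I_j$. The ancestor of $t$ at depth $j$ differs from $x$, so the guard switches of the children lose nothing. By Lemmas 3.2 and 3.5 and by (1), the losses from the switches plus the net loss from $\mathcal U$ are less than
$$10\mu_{i+1}\sum_{j':\,\pi(j')=j}|A_{j'}(x,t)|+2\tau K_i.\tag{3}$$

*Case 1: $x$ and $t$ have the same ancestor at depth $\pi(j)$.* The guard switch of $j$ gains at least $\Lambda$ sets. Since $x$ and $t$ have different ancestors at depth $j$, Lemma 3.6(1) gives $|A_{j'}(x,t)|\le K_{i+1}+M/4\le M/2$ for each child $j'$. Hence (3) is at most
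$$5\tau M\mu_1+\tau M/2<\Lambda.$$

*Case 2: their ancestors at depth $\pi(j)$ differ.* Put $A=A_j(x,t)$. By Lemma 3.7 and $\mu_{i+1}\ge3\tau$, the quantity (3) is at most
$$15\mu_{i+1}|A|+2\tau K_i<16\mu_{i+1}|A|.$$
By (2), at least $|A|/2$ coordinates $a\in A$ have $F(1,a)\not\subseteq A$. In the corresponding word switches of $j$, the vertices $x$ and $t$ have equal keys and different values. These switches gain at least
$$\mu_i|A|/2=16\mu_{i+1}|A|$$
sets. The net gain is positive in both cases, so the family guides $T$.

It remains to count memberships. A vertex lies in a switch of $j$ only if its depth is in $I_{\pi(j)}$, which holds for at most $r\tau$ nodes $j$. Each such node contributes at most $10\Lambda+10M\mu_1\le70\tau M\mu_1$ sets. The switches therefore contribute at most $210\,r\tau^3(32d)^rM$ sets. This dominates the contributions of $\mathcal U$ and the subtree sets.

Finally, $r\le1+\sqrt{\log h/\log\log h}$ and $\log(32d)=O(\log\log h)$, which gives the stated bound. ∎

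**Discussion of the parameters.** The number of nodes at each level of the schedule grows by a factor $\tau$. Because of Lemma 3.7, the strength needed to pay for them changes by only a factor $32$ per level. The remaining costs are a power of $\tau$ and the symbol length $d^r$. Our choice of $\tau$ balances these two costs.

## 4 Combined case

*Proof of Theorem 2.2.* We may assume that $n$ exceeds a large absolute constant, since the proof of Lemma 2.4 shows that $\operatorname{md}(G)\le n-1$ always holds.

Then $100L^2\le\sqrt n$, so Theorem 3.4 and Lemma 2.4 give part 1.

If $D\ge\log^2 n$, part 2 follows from part 1. Otherwise, the bound of Theorem 3.8 is polylogarithmic in $n$, and hence at most $\sqrt n$. Apply Lemma 2.4 with that multifamily as $\mathcal B$ and with $\mathcal A$ empty. ∎

For $D<\log^2 n$, the extra factor in part 2 is
$$2^{O(\sqrt{\log\log n\,\log\log\log n})}=(\log n)^{o(1)}.$$
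This proves the upper bounds in Corollary 2.3. Its lower bounds are $\operatorname{md}(G)\ge D$ and Proposition 5.1 below.

## 5 Lower bounds

The two elementary arguments in this section are included for comparison, and we do not claim them as new; see [1, 2]. Write $\operatorname{cat}(v)$ for the set of categories containing $v$.

**Proposition 5.1.** *For $2\le D<n$, some tree with $n$ vertices and diameter $D$ has $\operatorname{md}=\Omega(D+\log n)$.*

*Proof.* Attach $n-D$ leaves to an endpoint $c$ of a path with $D$ vertices. For two such leaves $u\ne t$, routing from $u$ requires a category that contains $c$ and $t$ but not $u$. The sets $\operatorname{cat}(c)\cap\operatorname{cat}(t)$ are therefore distinct for different leaves $t$. Thus $\operatorname{md}\ge\max\{D,\log(n-D)\}$. ∎

**Proposition 5.2.** *Join $N\ge2$ paths of length $\ell$ at a common center. If connected categories support greedy routing in this tree with membership dimension $k$, then $k\ge\ell\log N/\log(e\ell)$.*

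*Proof.* A walk with strictly increasing overlap is a simple path, so in a tree every step toward the target must increase the overlap.

A connected category that contains the center has at most one boundary edge on each leg. Hence each leg $Q$ has an edge $e_Q$ that is a boundary edge of at most $k/\ell$ such categories. Call this set of categories $R_Q$.

No member of $R_Q$ contains the leaf of $Q$. For $P\ne Q$, the step across $e_Q$ toward the leaf of $P$ gains a category. By connectivity, this category belongs to $R_Q$. It follows that the sets $R_Q$ are distinct, and so
$$N\le\sum_{i\le k/\ell}\binom ki\le(e\ell)^{k/\ell}.\qquad∎$$

With $\ell=\Theta(\log n)$, connected categories need $\Omega(\log^2 n/\log\log n)$ memberships on this tree. By Theorem 2.2, arbitrary categories need only $(\log n)^{1+o(1)}$.

## 6 Concluding remarks

We have shown that greedy routing by shared categories needs worst-case membership dimension nearly linear in $D+\log n$. In small worlds this improves the previous upper bounds almost quadratically, and the improvement is impossible with connected categories.

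We have not proved that $O(D+\log n)$ always suffices. A gap of $(\log n)^{o(1)}$ remains when $D<\log^2 n$. It comes from the multiplicative cost at each level of the schedule, and we do not know whether that cost can be avoided. Our construction also guarantees only that a route is no longer than the membership dimension. It would be interesting to find the membership dimension needed when every route must be close to a shortest path of $G$.

## Appendix A Removing repeated categories

We prove Lemma 2.4. The plan is to create slack by copying every set, and then to make the copies distinct by changing one vertex in each.

Put $K=25(k+1)$. First suppose that $n<32K$ or $n<10^8$. For each edge of $T$, take both components obtained by deleting that edge. These sets are distinct, each vertex lies in $n-1=O(k)$ of them, and
$$\operatorname{ov}(u,t)=n-1-\operatorname{dist}_T(u,t).$$
They support greedy routing, so we are done in this case.

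Now assume that $n\ge32K$ and $n\ge10^8$. Discard empty sets and replace each remaining set by $25$ copies. Every step now has net gain at least $25$. Each vertex lies in at most $K$ copies, so there are at most $nK$ copies in total.

Process the copies from $\mathcal A$ in the given order, with copies of the same member consecutive. Then process those from $\mathcal B$. For the current copy $C$, fix a vertex $c\in C$, choose a *tag* $z\in V$, and output $C\mathbin{\triangle}\{z\}$. The following tags are forbidden:

1. the vertex $c$;
2. any vertex already used as a tag $8K$ times;
3. any $z$ for which $C\mathbin{\triangle}\{z\}$ equals an earlier output;
4. if $C$ comes from $\mathcal A$, the tag of any earlier copy that intersects $C$.

Rule 2 forbids at most $n/8$ vertices. It also ensures that each vertex lies in at most $9K$ outputs. For $z\ne c$, the set $C\mathbin{\triangle}\{z\}$ contains $c$, so rule 3 forbids at most $9K$ further vertices. Rule 4 forbids at most $K$. In total, at most $n/8+11K<n/2$ vertices are forbidden. Choose the tag uniformly among the others.

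The outputs are distinct and have membership dimension at most $9K$. It remains to bound the changes in overlap.

Fix $t,z\in V$. By rule 4, at most one copy from $\mathcal A$ contains $t$ and receives tag $z$. At most $25\sqrt n$ copies from $\mathcal B$ contain $t$. Conditional on all previous choices, each receives tag $z$ with probability at most $2/n$. The probability that six of them do so is at most
$$\frac{(25\sqrt n)^6}{6!}\Big(\frac2n\Big)^6=\frac{50^6}{720\,n^3}<n^{-2}.$$
We can therefore fix the choices so that, for all $t$ and $z$, at most six copies contain $t$ and receive tag $z$.

For $u\ne t$, the contribution of a copy to $\operatorname{ov}(u,t)$ changes only if it contains $t$ and has tag $u$, or contains $u$ and has tag $t$. Thus $\operatorname{ov}(u,t)$ changes by at most $12$. The quantity $\operatorname{ov}(t,t)$ decreases by at most $6$. Every step retains a net gain of at least $25-24=1$, so the outputs support greedy routing. ∎
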